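# General Solution of the Ward Identities in N=2 Strings

Claude

*Autonomous unpublished manuscript*

The Ward identities of the gauge algebra of the $N=2$ string on $T^{2,2}$ are solved completely, for any number of external states and of loops. No analyticity or growth condition is imposed. In every solution the momenta split into clusters, each lying in a null plane and summing to zero, and the remaining momentum dependence is polynomial. The polynomials allowed for a cluster of $n$ states form a space of dimension between $(n-1)!$ and $n^{n-2}$. Three and four point amplitudes are given in closed form, exceptional momenta included.

## 1. Introduction

The closed $N=2$ string in signature $(2,2)$ describes a single massless scalar [1], and most of its amplitudes vanish. Giveon and Shapere found that on a torus $T^{2,2}$ it has infinitely many conserved charges, which generate area preserving diffeomorphisms of null two-tori [2]. Li derived the Ward identities of these charges and applied them at arbitrary genus [3]. He fixed the momentum dependence of the three point amplitude under the extra assumption that it vanishes for parallel momenta. He also showed that the four point amplitude vanishes outside a few exceptional configurations. Those configurations, and all higher amplitudes, were left open.

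Later work concentrated on $R^{2,2}$. Berkovits and Vafa proved a vanishing theorem for more than three states at all loops [4]. Jünemann, Lechtenfeld and Popov recovered it from Ward identities of charges at zero momentum [5,6]. Their identities confine an amplitude to momenta which are conserved separately on each null plane of a certain family, and these exceptional momenta are then disposed of by analytic continuation. It is pointed out in [5] that contributions supported there are out of reach of the method. On a torus the momenta are discrete and no continuation is available. The exceptional momenta are also of interest in field theory, where they have recently been found to carry nonzero single-minus amplitudes of gluons and gravitons [7].

Here we find all solutions of Li's identities, for every number of states. This determines the form of the amplitudes on the exceptional momenta themselves. In section 2 the identities are reduced to one functional equation for each null plane, on Li's lattice and on a dense set of other Narain lattices. In section 3 we solve that equation. Its solutions are sums of Kronecker deltas times polynomials from finite dimensional spaces $W_n$, and we bound the dimension of $W_n$ from both sides. The general amplitude is assembled in section 4. Every expression in our list is a solution, so nothing more can be extracted from these identities.

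The spaces $W_n$ have appeared in mathematics. They are the symbols of the invariant multilinear operators on the symplectic plane, studied by Mathieu [8] and by Ren and Schedler [9]. The lower bound on their dimension and the bound on their degree, both of which we reprove, are Mathieu's. Our upper bound $n^{n-2}$ improves the bound $((n-1)!)^2$ of [10], by combining the Taylor expansion method of that paper with a theorem of Haiman [11]. Etingof and Schedler used $D$-modules to classify the symmetric multilinear invariants of Hamiltonian flows on any affine symplectic variety [12]. They remarked that the nonsymmetric problem localizes on diagonals in the same way, which anticipates the shape of our answer for one plane with unshifted momenta. The proof below is different and elementary, and it covers the shifted lattices that other tori require.

The Ward identities are our only physical input. At exceptional momenta intermediate states are on-shell, and the moduli integrals may need to be regularized. The results apply to any definition of the amplitudes that respects the identities.

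## 2. Gauge Symmetries and Null Planes

We use the conventions of [3]. A momentum is $p=(p^1,p^2)\in C^2$, and
$$p\bar q=p^1\bar q^1-p^2\bar q^2,\qquad c_{p,q}=p\bar q-\bar pq .$$
A state carries null left and right momenta $(p,p')$ in an even self-dual lattice $\Gamma^{4,4}$. Let $\Lambda$ be the lattice of those $p$ with $(p,0)\in\Gamma^{4,4}$. Each null $p\in\Lambda$ gives a charge $Q_p$, and the identity derived in [3] is
$$\sum_{i:\ p+p_i\ {\rm null}}c_{p,p_i}\,A(p_1,\dots,p_i+p,\dots,p_n)=0 .\tag{2.1}$$
The right momenta are held fixed and are not displayed. The amplitude $A$ is set to zero when momentum is not conserved. The omission of off-shell terms rested in [3] on a conjecture about the BRST cohomology, which has since been established at nonzero momentum [13]. The same identity holds for the right movers, and neither identity depends on the genus.

Every nonzero null vector lies in exactly one of the real null planes
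$$\Pi_h=\{p:\ p^2=h\,\bar p^1\},\qquad |h|=1 .\tag{2.2}$$
The phase $h$ is the one that appears in [4,5]. Take $p\in\Pi_h$ and $q\in\Pi_{h'}$, and put $z=p^1\bar q^1$ and $h\bar h'=e^{2i\theta}$. Then
$$p\bar q=z-e^{2i\theta}\bar z=2ie^{i\theta}\,{\rm Im}(e^{-i\theta}z).\tag{2.3}$$
The sum $p+q$ is null exactly when the real part of (2.3) vanishes. If $h\ne h'$, then $\sin\theta\neq0$, so this forces $p\bar q=0$ and $c_{p,q}=0$. If $h=h'$, the sum is always null, and $c_{p,q}=4i\,{\rm Im}\,z$ is a nondegenerate area form on the plane. Thus $Q_p$ acts only on states whose left momentum lies in the plane of $p$.

Call the torus *split* if $\Lambda$ has rank four and contains two independent orthogonal null vectors. The lattice $\Gamma^{2,2}\oplus\Gamma^{2,2}$, for which the amplitudes were analysed in [3], is split. So are its images under rational elements of $O(4,4)$, and split tori are therefore dense in the moduli space. By Witt cancellation the right movers of a split torus satisfy the same condition. We assume from now on that the torus is split.

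Left momenta have integer products with $\Lambda$, so they lie in $\Lambda\otimes Q$. This quadratic space is isomorphic to the space of rational $2\times2$ matrices with the determinant form. A nonzero null vector is a matrix of rank one. The two null planes through it consist of the matrices with the same image or with the same kernel, and both are rational. Hence any plane $\Pi$ of the family (2.2) which contains a nonzero left momentum meets $\Lambda$ in a lattice of rank two. We identify this lattice with $Z^2$ and $\Pi$ with $R^2$. On $\Pi$ the form $c_{p,q}$ is then a nonzero multiple of the determinant $p\wedge q$. The algebra of the $Q_p$ is the direct sum, over these planes, of the torus algebras of [2].

Define a *sector* by fixing the right momenta, the set of states with zero left momentum, and the plane of every other state. The identity (2.1) does not mix sectors, because $c_{p,p_i}=0$ when $p_i=0$ or $p_i+p=0$. Within a sector, the left momentum of a state in $\Pi$ runs over the nonzero points of a coset $\alpha_i+Z^2$. So there is one equation for each plane, and it involves only the states in that plane.

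## 3. Ward Identities on a Null Plane

Let $\epsilon_i$ be the unit vectors of $R^n$. For $q=(q_1,\dots,q_n)$ we write $q+p\epsilon_i$ for the result of adding $p$ to $q_i$. For a subset $S$ of the states put $q_S=\sum_{i\in S}q_i$ and $\epsilon_S=\sum_{i\in S}\epsilon_i$. Fix any $\alpha_i\in R^2$, and let $A$ be an arbitrary complex function of $q_i\in\alpha_i+Z^2$. In this section zero momenta are allowed. The equation to be solved is
$$\sum_{i=1}^n(p\wedge q_i)\,A(q+p\epsilon_i)=0\qquad\hbox{for all } q \hbox{ and all } p\in Z^2 .\tag{3.1}$$

For a set $B$ of states, let $W_B$ be the space of polynomials $P$ on the linear space $q_B=0$ which satisfy
$$\sum_{i\in B}(p\wedge q_i)\,P(q+p\epsilon_i)=0\qquad\hbox{whenever } q_B=-p,\quad p\in C^2.\tag{3.2}$$
We write $W_n$ for this space when $B$ has $n$ elements. For a partition $\pi$ of the states into blocks, let $\delta_\pi(q)$ be $1$ if $q_B=0$ for every block $B$, and $0$ otherwise. We keep only partitions for which $\delta_\pi$ is not identically zero.

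*The solutions of (3.1) are exactly the functions*
$$A(q)=\sum_\pi\delta_\pi(q)\,P_\pi(q),\qquad P_\pi\in\bigotimes_{B\in\pi}W_B ,\tag{3.3}$$
*and the polynomials $P_\pi$ are uniquely determined by $A$.*

One direction is immediate. Insert $\delta_\pi P_\pi$ in (3.1) and collect the terms with $i$ in a given block $B$. They share the factor $\delta(q_B+p)\prod_{B'\ne B}\delta(q_{B'})$, and their sum vanishes by (3.2). We now prove the converse, starting from a nonzero solution $A$.

<u>*Support*</u>

A *frame* is a basis $(e,e')$ of $Z^2$ with $e\wedge e'=1$. In a frame we write $q_i=x_ie+y_ie'$, so that $x$ and $y$ run over cosets $X$ and $Y$ of $Z^n$. Fix $y$ and put $a(x)=A(x,y)$. Let $u_i$ be the shift operator, $(u_ia)(x)=a(x+\epsilon_i)$. Equation (3.1) with $p=ke$ says
$$\sum_{i=1}^n y_iu_i^k\,a=0,\qquad k\ne0 .\tag{3.4}$$

We need two facts about such equations, which are proved in the appendix. Suppose that $\sum_{i\in C}y_iu_i^ka=0$ for all $k\geq1$, for some set $C$ of $s$ states.

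1. If $a\neq0$, then $y_C=0$.
2. Suppose that $y_C=0$ and that $y_S\ne0$ for all nonempty proper subsets $S\subset C$. Fix $j\in C$. Then $a$ is annihilated by every product of more than $D_s=(s-1)(s-2)/2$ of the operators $u_iu_j^{-1}-1$, $i\in C$.

Let $\mathcal Z(q)$ be the family of subsets $S$ with $q_S=0$, and define $\mathcal Z(y)$ in the same way. The *rank* of $q$ is the dimension of the span of the vectors $\epsilon_S$ with $S\in\mathcal Z(q)$. Any $S$ whose $\epsilon_S$ lies in that span belongs to $\mathcal Z(q)$. So if one such family strictly contains another, it has strictly larger rank. For every $q$ there is a frame with $\mathcal Z(y)=\mathcal Z(q)$: take $e$ not parallel to any of the nonzero $q_S$.

Choose $q^0$ of smallest rank with $A(q^0)\neq0$. Put $\mathcal Z=\mathcal Z(q^0)$ and
$$L=\{x\in R^n:\ x_S=0\ \hbox{ for all } S\in\mathcal Z\}.$$
Call $y\in L$ *generic* if $\mathcal Z(y)=\mathcal Z$. The other points of $L$ lie in finitely many proper subspaces.

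Take any frame and any generic $y\in Y\cap L$. If $A(x,y)\neq0$, then $\mathcal Z(x,y)\subset\mathcal Z(y)=\mathcal Z$. Since the rank of $q^0$ is smallest, the two families are equal, and so $x\in L$. Thus $a$ is supported on $L$, and $u_i^ka$ is supported on $L-k\epsilon_i$.

Call $i$ and $j$ equivalent if $\epsilon_i-\epsilon_j\in L$, that is, if no member of $\mathcal Z$ contains one of them without the other. Let $\pi$ be the partition into equivalence classes. For $k\neq0$ the affine spaces $L-k\epsilon_i$ and $L-k\epsilon_j$ coincide when $i,j$ are equivalent, and are disjoint otherwise. Therefore (3.4) splits into one equation for each class,
$$\sum_{i\in C}y_iu_i^k\,a=0,\qquad C\in\pi,\quad k\neq0 .\tag{3.5}$$

Apply this at $q^0$, in a frame where $y^0$ is generic. There $a\ne0$, so fact 1 gives $y^0_C=0$, which means $C\in\mathcal Z$. Every member of $\mathcal Z$ is a union of classes by construction. We conclude that $\mathcal Z$ consists of exactly the unions of blocks of $\pi$, and that $L$ is defined by the equations $x_C=0$, $C\in\pi$.

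<u>*Polynomiality*</u>

We next show that $A$ agrees with a single polynomial at all points with $\mathcal Z(q)=\mathcal Z$. We use repeatedly that a coset of a lattice of full rank, with finitely many proper subspaces removed, is Zariski dense.

Fix a frame. For generic $y$, every block satisfies the hypotheses of fact 2. Choose one element $j$ in each block. The vectors $\epsilon_i-\epsilon_j$, with $i\ne j$ in the block of $j$, form a basis of $Z^n\cap L$. The operators $u_iu_j^{-1}-1$ are the finite differences along this basis. All their products with more than $D=\sum_CD_{|C|}$ factors annihilate $a$. By Newton's interpolation formula, $A(\cdot,y)$ is a polynomial of degree at most $D$ on $X\cap L$. The same argument in the frame $(e',-e)$ shows that $A(x,\cdot)$ is a polynomial on $Y\cap L$ for every generic $x\in X\cap L$.

Choose generic points $x^1,\dots,x^N$ of $X\cap L$ which form an interpolation set for polynomials of degree at most $D$ on $L$. Let $\ell_1,\dots,\ell_N$ be the corresponding Lagrange polynomials. For all $x\in X\cap L$ and all generic $y\in Y\cap L$,
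$$A(x,y)=\sum_{b=1}^N\ell_b(x)\,A(x^b,y)\equiv P(x,y).\tag{3.6}$$
The right side is a polynomial on the space where all $q_C=0$.

The polynomials obtained from two frames agree at the points whose $y$ is generic in both. These points are Zariski dense, so $P$ does not depend on the frame. Every point with $\mathcal Z(q)=\mathcal Z$ has generic $y$ in some frame. Hence $A=P$ at all such points.

Now fix a block $C$, a frame and $k\neq0$. For generic $y\in Y\cap L$, and for $x\in X$ with $x_C=-k$ and all other block sums zero, equations (3.5) and (3.6) give
$$\sum_{i\in C}y_i\,P(x+k\epsilon_i,y)=0 .$$
By density this holds at all $q$ with $q_C=-ke$ and all other block sums zero. This is (3.2) for the block $C$, with $p=ke$. Every nonzero $p\in Z^2$ has this form in some frame, and the identity is polynomial in $p$, so it holds for all $p$. As $C$ was arbitrary, $P\in\bigotimes_CW_C$.

It follows that $A-\delta_\pi P$ is again a solution. It vanishes wherever $\mathcal Z(q)=\mathcal Z$. Elsewhere it differs from $A$ only at points where $\mathcal Z(q)$ strictly contains $\mathcal Z$, and these have larger rank. The subtraction has therefore removed one family of smallest rank from the support, and has introduced only families of larger rank. There are finitely many families of subsets, so after finitely many subtractions we reach zero. This proves (3.3).

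For uniqueness, suppose that a sum of the form (3.3) vanishes. Among the partitions with $P_\pi\ne0$, take one with the fewest blocks. At the points where $\mathcal Z(q)$ consists of the unions of its blocks, no other term contributes. These points are Zariski dense, so $P_\pi=0$, a contradiction.

<u>*The Spaces $W_n$*</u>

Let $m=n-1\ge1$ and eliminate $q_n$ by momentum conservation. An element of $W_n$ becomes a polynomial $F(q_1,\dots,q_m)$, and (3.2) becomes
$$\sum_{i\le m}(p\wedge q_i)\,[F(q+p\epsilon_i)-F(q)]=0 .$$
Separating the orders in $p$ gives
$$\sum_{i=1}^m(p\wedge q_i)\,(p\cdot\partial_{q_i})^kF=0,\qquad k\geq1 .\tag{3.7}$$
The equation with $k=1$ says that $F$ is $SL(2)$ invariant. So $F$ is a polynomial in the brackets $[ij]=q_i\wedge q_j$, and $W_n$ is graded by the degree $d$ in these brackets. We shall show that
$$d\le\frac{(n-1)(n-2)}2,\qquad (n-1)!\ \le\ \dim W_n\ \le\ n^{n-2}.\tag{3.8}$$

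For the first inequality, apply fact 2 to the solution $\delta(q_1+\dots+q_n)F$ with all $\alpha_i=0$. For generic $y$, the degree of $F$ in $x$ is at most $D_n$. Each bracket is linear in $x$, so $d\le D_n$.

For the upper bound on the dimension we use Haiman's theorem [11]. It states that the polynomials in $x_1,\dots,x_m,\eta_1,\dots,\eta_m$ annihilated by all the operators $\sum_i\partial_{x_i}^a\partial_{\eta_i}^b$, $a+b\ge1$, form a space of dimension $(m+1)^{m-1}$.

Expand $F$ about the point where all $m$ momenta equal $(0,1)$, by putting $y_i=1+\eta_i$. For $p=(s,t)$ the operator in (3.7) is
$$s\sum_i(s\partial_{x_i}+t\partial_{\eta_i})^k+\sum_i(s\eta_i-tx_i)(s\partial_{x_i}+t\partial_{\eta_i})^k .$$
The first sum lowers the degree in $(x,\eta)$ by $k$, and the second lowers it by $k-1$. So the lowest homogeneous part of $F$ is annihilated by the first sum, for all $s,t,k$, and it lies in Haiman's space. A finite dimensional space of power series has the same dimension as the span of the lowest parts of its elements. Hence $\dim W_n\le(m+1)^{m-1}=n^{n-2}$.

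The lower bound comes from quantization, as in [8]. Consider the associative algebra with basis $E_q$, $q\in R^2$, product $E_pE_q=e^{p\wedge q}E_{p+q}$ and trace ${\rm tr}\,E_q=\delta(q)$. For a permutation $\sigma$ of $1,\dots,m$, and total momentum zero,
$$T_\sigma(q)={\rm tr}\,E_{q_{\sigma1}}\cdots E_{q_{\sigma m}}E_{q_n}=\exp\sum_{i<j\le m}[\sigma i\ \sigma j].$$
These $m!$ functions are exponentials of distinct quadratic forms, so they are linearly independent. The trace of a commutator with $E_p$ vanishes. Hence every linear combination $T$ of them obeys
$$\sum_i\sinh(p\wedge q_i)\,T(q+p\epsilon_i)=0\qquad\hbox{when } q_1+\dots+q_n=-p .$$
The lowest order of this equation in $(p,q)$ says that the lowest homogeneous part of $T$ satisfies (3.2). This gives $m!$ independent elements of $W_n$ and completes the proof of (3.8). The two bounds on the dimension differ by a factor less than $e^n$.

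The first few spaces can be written down. Clearly $W_1$ consists of the constants. By (3.8) so does $W_2$, while $W_3$ is spanned by $1$ and $[12]$.

For $n=4$ write $F=G(\rho_1,\rho_2,\rho_3)$, where $\rho_1=[23]$, $\rho_2=[31]$ and $\rho_3=[12]$. By $SL(2)$ invariance it is enough to impose (3.7) for $p=(1,0)$. With subscripts on $G$ denoting derivatives, the equation for $k=2$ is
$$\sum_{\rm cyclic}y_1y_2(y_1+y_2)\,G_{33}-2y_1y_2y_3\,(G_{12}+G_{23}+G_{31})=0 .$$
The only relation between $y$ and $\rho$ is $\sum y_i\rho_i=0$. So the left side must equal $\sum y_i\rho_i$ times a quadratic form $\sum_{i\le j}K_{ij}(\rho)y_iy_j$.

There is no $y_i^3$ term, so $K_{ii}=0$. The coefficients of $y_1^2y_2$ and $y_1y_2^2$ are equal, so $\rho_1K_{12}=\rho_2K_{12}$ and $K_{12}=0$. In the same way $K_{13}=K_{23}=0$. Thus $G_{ii}=0$ and $G_{12}+G_{23}+G_{31}=0$. The solutions are
$$W_4={\rm span}\{\,1,\ [12],\ [13],\ [23],\ [12][34],\ [13][24]\,\}.\tag{3.9}$$
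They are at most quadratic in each $x_i$, so the equations with $k\ge3$ also hold. The next few spaces are computed by machine in [9], where it is also shown that the lower bound in (3.8) is not attained for large $n$.

## 4. Amplitudes

<u>*Any Number of States*</u>

Fix a sector, and consider the states in one plane with all other momenta held fixed. Extend the amplitude by zero to the points where one of these states has zero left momentum. The extension solves (3.1). Indeed, if $q_j=0$, the term $i=j$ has zero coefficient and the other terms contain a zero momentum. If no $q_j$ vanishes, a term with $q_i+p=0$ has zero coefficient.

So (3.3) applies. Partitions with a block of one element vanish at nonzero momenta and can be dropped. The remaining terms are still independent, by the uniqueness argument of section 3. Different planes involve different variables, and each has a finite dimensional space of solutions. The solutions for the whole sector are therefore the tensor product of these spaces. Writing $c_{ij}=c_{p_i,p_j}$, we have reached the main result.

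*On a split torus, the general solution of the Ward identities (2.1) in any sector is*
$$A(p_1,\dots,p_n)=\sum_\pi\ \Big[\prod_{B\in\pi}\delta\Big(\sum_{i\in B}p_i\Big)\Big]\,P_\pi(c_{ij}),\qquad P_\pi\in\bigotimes_{B\in\pi}W_B .\tag{4.1}$$
*The sum is over partitions of the states with nonzero left momentum into blocks of at least two states, each block lying in a single plane. The polynomials $P_\pi$ may be chosen freely and independently in each sector. In the $c_{ij}$ of a block of $s$ states, $P_\pi$ has degree at most $(s-1)(s-2)/2$.*

In particular the amplitude vanishes unless momentum is conserved on each plane separately. This is the analogue on the torus of the constraint found in flat space in [5,6]. Formula (4.1) gives, in addition, the whole momentum dependence where the amplitude does not vanish.

The right movers are included in the same way. Let $\Lambda'$ be the lattice of purely right moving momenta. Fix the left plane, the right plane and the class modulo $\Lambda\oplus\Lambda'$ of every state, treating zero momenta separately as before. The left and right momenta then vary independently, and the solutions of both sets of identities form a tensor product:
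$$A=\sum_{\pi,\pi'}\delta_\pi(p)\,\delta_{\pi'}(p')\,P_{\pi,\pi'},\qquad P_{\pi,\pi'}\in\bigotimes_{B\in\pi}W_B\ \otimes\bigotimes_{B'\in\pi'}W_{B'} .\tag{4.2}$$
We call the term in which $\pi$ and $\pi'$ both have a single block the *connected* part. For given planes and classes it depends on at most $n^{2n-4}$ constants, whatever the genus.

<u>*Three and Four States*</u>

We now take the lattice $\Gamma^{2,2}\oplus\Gamma^{2,2}$ and nonzero left and right momenta, and write $c'_{ij}=c_{p'_i,p'_j}$.

For three states only the connected part exists. The left momenta must lie in one plane, and so must the right momenta. Under permutations $W_3$ is the sum of the trivial and the sign representations. Bose symmetry then leaves
$$A_3=a+b\,c_{12}c'_{12},\tag{4.3}$$
where $a$ and $b$ depend only on the two planes and the genus. The extra assumption made in [3] is precisely $a=0$. It is independent of the Ward identities, since a constant solves them.

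For four states, the dependence on the left momenta is
$$\begin{aligned}A_4={}&\delta_\Pi\,\big(a+b_1c_{12}+b_2c_{13}+b_3c_{23}+d_1c_{12}c_{34}+d_2c_{13}c_{24}\big)\\&+f_1\,\delta(p_1+p_2)\,\delta(p_3+p_4)+f_2\,\delta(p_1+p_3)\,\delta(p_2+p_4)\\&+f_3\,\delta(p_1+p_4)\,\delta(p_2+p_3).\end{aligned}\tag{4.4}$$
Here $\delta_\Pi$ requires the four momenta to lie in one plane and to sum to zero. All coefficients are constant in each sector.

This settles the cases left open in [3]. When $p_1$ and $p_2$ lie in different planes, the amplitude $A(p_1,p_2,-p_1,-p_2)$ depends on them only through those planes. When all the momenta lie in one plane, the amplitude is the six-parameter polynomial in (4.4), corrected by constants at back-to-back configurations.

The parts of $W_4$ of degrees $0,1,2$ are inequivalent real irreducible representations of $S_4$, of dimensions $1,3,2$. Each contributes one invariant to $W_4\otimes W_4$. Bose symmetry therefore reduces the connected part to three constants for each pair of planes:
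$$\begin{aligned}A_4^{\rm conn}=a&+b\sum_{i<j}c_{ij}c'_{ij}\\&+d\,\big(c_{12}c_{34}c'_{12}c'_{34}+c_{13}c_{24}c'_{13}c'_{24}+c_{14}c_{23}c'_{14}c'_{23}\big).\end{aligned}\tag{4.5}$$

<u>*Loops*</u>

The degree bound in (4.1) is the same at every genus. In flat space, by contrast, the one loop three point amplitude is proportional to $c_{12}^6$, with a divergent coefficient [14]. By (4.3), its natural counterpart $(c_{12}c'_{12})^3$ cannot occur on a split torus, and neither can any power above the first. This confirms the argument given in [3] without the assumption used there.

There is a similar statement for every $n$. Suppose that the connected amplitude of genus $g$ is homogeneous of degree $2g-2+n$ in the $c_{ij}$, as counting picture numbers suggests in flat space. Comparison with (3.8) shows that it vanishes whenever
$$4g>(n-2)(n-3).\tag{4.6}$$
For $n=3$ and $n=4$ this covers all loops. We have not derived the homogeneity, and sums over the momentum lattice may violate it. Only (4.6) depends on this hypothesis.

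## 5. Conclusions

On a split torus the Ward identities reduce every $N=2$ string amplitude, at every genus, to finitely many constants for each choice of null planes. The answer resembles the list of invariants of a large matrix. The elements of $W_n$ play the part of single traces, and the partitions in (4.1) play the part of products of traces. Locality and polynomial dependence on the momenta were not assumed. Both follow from the symmetry.

The identities are linear and homogeneous, so they do not fix the constants or relate different planes. That will require factorization or a direct world sheet calculation. The exact dimension of $W_n$ for general $n$ also remains open. On a torus which is not split, section 3 still governs the states in any plane meeting $\Lambda$ in rank two, but we have not classified the dependence on the other states. Finally, the right moving data entered (4.1) only as labels. The formula therefore holds in any model with the same left moving identities, whatever its right movers are.

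## Appendix

We prove the two facts used in section 3. The Laurent polynomials in the shifts $u_i$ which annihilate $a$ form an ideal $I$. By hypothesis it contains
$$w_k=\sum_{i\in C}y_iu_i^k,\qquad k\geq1 .$$

For fact 1, write $\prod_{l\in C}(t-u_l)=\sum_{k=0}^s h_kt^k$. This polynomial vanishes at $t=u_i$ for each $i\in C$. Multiplying by $y_i$ and summing gives
$$h_0\,y_C+\sum_{k=1}^sh_kw_k=0 .$$
The coefficient $h_0=\pm\prod_lu_l$ is invertible, so the number $y_C$ lies in $I$. If $a\neq0$, it must vanish.

For fact 2 there is nothing to prove when $s=1$. Otherwise put $m=s-1$, and let $v_i=u_i-u_j$ for the $m$ indices $i\in C$ other than $j$. Since $y_C=0$, the binomial theorem expresses
$$g_k=\sum_{i\neq j}y_iv_i^k,\qquad k=1,\dots,m,$$
as a combination of $w_1,\dots,w_k$. So $g_k\in I$.

Regard the $g_k$ as polynomials in $m$ independent variables $v_i$. Their only common zero is $v=0$. To see this, take any other common zero and group together the indices at which $v_i$ has the same nonzero value. There are at most $m$ groups. The Vandermonde determinant of the distinct nonzero values does not vanish, so $y_S=0$ for every group $S$. Each group is a nonempty proper subset of $C$, which contradicts the hypothesis.

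Now $m$ homogeneous polynomials in $m$ variables with no nontrivial common zero form a regular sequence. The quotient of $C[v]$ by the $g_k$ therefore has Hilbert series
$$\prod_{k=1}^m\frac{1-t^k}{1-t},$$
a polynomial of degree $m(m-1)/2=D_s$. Every monomial in the $v_i$ of higher degree lies in the ideal generated by the $g_k$, and hence in $I$. Since $u_iu_j^{-1}-1=u_j^{-1}v_i$, fact 2 follows.
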